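# Multiphase wave trains for the nonlinear Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove a nonlinear superposition theorem for plane waves of semilinear equations with constant coefficients. It yields small wave trains with any number of phases, quasi-periodic in both space and time, for the Klein–Gordon equation on $\mathbb R^{1+d}$, in every dimension and for every analytic nonlinearity.

*2020 AMS subject classification:* 37K55, 35L71, 35B15.

## 1. Introduction

The nonlinear counterpart of a sum of $n$ plane waves is an *$n$-phase wave train*
$$u(t,x)=U(\omega_1t+k_1\cdot x,\dots,\omega_nt+k_n\cdot x),\qquad U:\mathbb T^n\to\mathbb R .\tag{1.1}$$
Such solutions are the starting point of the multiphase modulation theory that Ablowitz–Benney [AB] developed for the nonlinear Klein–Gordon equation, after the one-phase theory of Whitham [Wh]. Integrable equations possess them in the form of finite-gap solutions. Without integrability the perturbation series for $U$ contains small divisors, and the existence of $U$ is an assumption of the theory.

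If the wave vectors $k_i$ lie in a lattice, then $u$ is periodic in space and the question belongs to KAM theory for PDEs on compact domains. For one-dimensional wave equations this theory goes back to Kuksin [Ku], Wayne [Wa], Craig–Wayne [CW] and Bourgain [B1]; see also [BK], [CY]. Higher-dimensional tori were treated by Bourgain [B2], Wang [W1] and Berti–Bolle [BB]. These works rely on the discreteness of the spatial spectrum.

Generic wave vectors do not lie in a lattice when $n>d$. When $n>d+1$, even the space-time frequencies of (1.1) fail to be discrete. For non-integrable dispersive equations, the closest results in this situation are due to Wang and concern the nonlinear Schrödinger equation. She constructed spatially quasi-periodic standing waves on $\mathbb R^d$ that bifurcate from a product of cosines [W2]. Answering a question of Spencer, she then constructed space-time quasi-periodic solutions on the line that bifurcate from *two* plane waves [W3]. Related problems are the quasipatterns of the Swift–Hohenberg equation [BIS] and the Bloch waves of linear quasi-periodic operators [KPS].

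Here we consider
$$u_{tt}-\Delta u+u+f(u)=0,\qquad x\in\mathbb R^d,\tag{1.2}$$
where $f$ is real analytic near $0$ and $f(0)=f'(0)=0$. To our knowledge, wave trains with $n>d+1$ generic wave vectors have not been constructed for non-integrable equations (1.2), even for three phases on the line. We construct them for all $n$, $d$ and $f$. Below, $e_1,\dots,e_n$ is the standard basis of $\mathbb Z^n$.

**Theorem 1.1.** *Let $d,n\ge1$ and $a_1,\dots,a_n\in\mathbb R\setminus\{0\}$. Let $\mathcal K\subset(\mathbb R^d)^n$ be a compact set of $n$-tuples of pairwise distinct vectors. There is $c>0$ such that, for every small $\varepsilon>0$ and all $(k_1,\dots,k_n)\in\mathcal K$ outside a set of measure at most*
$$\exp\big(-c(\log\log\varepsilon^{-1})^3\big),\tag{1.3}$$
*equation (1.2) has a real solution*
$$u=\varepsilon\sum_{i=1}^na_i\cos\varphi_i+\sum_{\ell\in\mathbb Z^n\setminus\{\pm e_1,\dots,\pm e_n\}}u_\ell\,e^{\mathrm i\ell\cdot\varphi},\qquad\varphi_i=\omega_it+k_i\cdot x .$$
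*The frequencies $\omega_i$ are rationally independent, and*
$$\sum_\ell|u_\ell|e^{\sqrt{|\ell|}}\le\varepsilon^{3/2},\qquad\Big|\omega_i-\sqrt{1+k_i\cdot k_i}\Big|\le\varepsilon^{1/2}.$$

The equation has no external parameter, the amplitudes are prescribed, and $f$ is subject to no twist condition. For almost every fixed choice of wave vectors, wave trains exist for a set of $\varepsilon$ of density one at $0$ (Corollary 4.1). We make no claim about their stability.

Theorem 1.1 follows from the abstract Theorem 4.1, which concerns equations $P(-\mathrm i\nabla)u=f(u)$ with a polynomial symbol of any degree. That theorem also covers the beam equation, the nonlinear Helmholtz equation and generic even symbols.

We now describe the proof. As in [W3], the amplitudes are fixed and the wave vectors are the parameters. Write $p_i=(\omega_i,k_i)$ and $\ell p=\sum_i\ell_ip_i$. A Newton scheme for $U$ and $\omega$ leads to the matrices
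$$L(\zeta)=\operatorname{diag}_{\ell\in\mathbb Z^n}P(\zeta+\ell p)+\text{a small convolution},\qquad\zeta\in\mathbb R^{1+d}.$$
We invert them by a multiscale argument of the type introduced by Bourgain–Goldstein–Schlag [BGS] and Bourgain [B3]; see also [JLS]. It combines Cartan's estimate with a semi-algebraic elimination of multiple resonances. The use of Newton iterates that are rational in the parameters comes from [B2]. The separate treatment of large $\zeta$ by eigenvalue variation appears in [W3].

Two points need further ideas.

1. The characteristic variety $\{P=0\}$ is unbounded, and many sites can be resonant along its ends. We show that they form small clusters (Lemma 5.1). In a long chain of resonant sites some finite pattern recurs. The recurrence makes the chain's algebraic envelope translation invariant, which is incompatible with the curvature of the principal symbol. This extends Bourgain's separation lemma [B2] from quadratic symbols to any degree.

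2. The vectors $p_i$ are constrained to lie near $\{P=0\}$, and the resonant sets are unbounded. We prove a version of the elimination lemma of [B3] for this setting (Section 6). It rests on the fact that, over most parameters, segments lift to Lipschitz paths in a semi-algebraic set. Along such a path one escapes from the next resonance, so each resonance lowers the dimension by one.

The plan of the paper is the following.

- **Section 2** introduces the norms and two lemmas on inverse matrices.
- **Section 3** contains the semi-algebraic tools, in particular the lifting Lemma 3.2.
- **Section 4** states the abstract Theorem 4.1 and draws consequences from its hypotheses.
- **Section 5** proves Theorem 4.1, apart from the choice of the parameters.
- **Section 6** makes this choice and estimates the measure removed.
- **Section 7** deduces Theorem 1.1 and gives other applications.

## 2. Functional setting

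On finite-dimensional spaces, $|\cdot|$ is the sup norm. We set $Q_R=\{\ell\in\mathbb Z^n:|\ell|\le R\}$. A *rectangle* is a product of $n$ finite intervals of $\mathbb Z$.

### 2.1. Weighted norms

For $0\le s\le2$, and for sequences and matrices indexed by subsets of $\mathbb Z^n$, put
$$\|v\|_s=\sum_\ell|v_\ell|e^{s\sqrt{|\ell|}},\qquad|A|_s=\sup_y\sum_x|A(x,y)|e^{s\sqrt{|x-y|}}.$$
The weight is subadditive. Hence $\|\cdot\|_s$ is an algebra norm for convolution, $|AA'|_s\le|A|_s|A'|_s$, and $\|Av\|_s\le|A|_s\|v\|_s$. The Neumann series gives
$$|A^{-1}|_s\le K,\quad|A'-A|_s\le(2K)^{-1}\quad\Longrightarrow\quad|A'^{-1}|_s\le2K.\tag{2.1}$$
The same holds if $s\sqrt t$ is replaced by any increasing concave weight vanishing at $t=0$.

We write $A_\Lambda$ for the restriction of $A$ to $\Lambda\times\Lambda$, and $\|A\|$ for the operator norm on $\ell^2$. A symmetric matrix satisfies $\|A\|\le|A|_0$. Any $M\times M$ matrix satisfies $\|A\|\le M|A|_0$ and $|A^T|_s\le M|A|_s$. A bound on an inverse always includes the assertion that it exists.

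### 2.2. Inverse matrices

The first lemma is a form of the usual resolvent expansion.

**Lemma 2.1 (Pasting).** *Let $A$ be indexed by a set $\Lambda$ with $M$ elements, and let its off-diagonal part have $|\cdot|_s$-norm at most $1$. Let $0<\sigma\le s$ and $\mathcal C\subset\Lambda$. Suppose that each $y\in\Lambda\setminus\mathcal C$ belongs to a set $\Lambda_y\subset\Lambda$ with*
$$|A_{\Lambda_y}^{-1}|_s\le\min\Big\{K,\ \tfrac12\exp\Big(\sigma\sqrt{\operatorname{dist}(y,\Lambda\setminus\Lambda_y)}\Big)\Big\}.$$

*(i) If $\mathcal C=\emptyset$, then $|A^{-1}|_{s-\sigma}\le2K$.*

*(ii) If $A$ is real symmetric, it has at most $\#\mathcal C$ eigenvalues of modulus less than $(2KM)^{-1}$.*

*(iii) If $A$ is real symmetric and invertible, then*
$$|A^{-1}|_{s-\sigma}\le6M^2\Big(K+\|A^{-1}\|e^{2\sqrt{\operatorname{diam}\mathcal C}}\Big).$$

*Proof.* For $y\notin\mathcal C$, let the column $y$ of $G$ be the column $y$ of $A_{\Lambda_y}^{-1}$, extended by zero. Let the other columns of $G$ vanish. Write $AG+1_{\mathcal C}=I-\mathcal R$.

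For $y\notin\mathcal C$, the column $y$ of $\mathcal R$ is supported in $\Lambda\setminus\Lambda_y$ and involves only the off-diagonal part of $A$. The other columns of $\mathcal R$ vanish. Therefore $|\mathcal R|_{s-\sigma}\le1/2$. With $T=(I-\mathcal R)^{-1}$ we obtain
$$I=(AG+1_{\mathcal C})T,\qquad|G|_{s-\sigma}\le K,\qquad|T|_{s-\sigma}\le2.\tag{2.2}$$
This proves (i).

If $A$ is symmetric, the transpose of (2.2) gives $\|u\|\le2KM\|Au\|$ for all $u$ vanishing on $\mathcal C$. Such $u$ form a subspace of codimension $\#\mathcal C$, and (ii) follows.

For (iii), write $A^{-1}=(G+A^{-1}1_{\mathcal C})T$. Multiplying on the left by $1_{\mathcal C}$ gives
$$|1_{\mathcal C}A^{-1}|_{s-\sigma}\le2\Big(K+M\|A^{-1}\|e^{2\sqrt{\operatorname{diam}\mathcal C}}\Big).$$
Transposition bounds $A^{-1}1_{\mathcal C}$ at the cost of a factor $M$. Inserting this in the formula for $A^{-1}$ gives (iii). ∎

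The second lemma is a variant of the matrix Cartan estimate of [BGS], [B2].

**Lemma 2.2 (Cartan estimate).** *Let $A(z)$ be an $M\times M$ matrix, holomorphic for $|z|\le6$. Let $0<\gamma\le1$, $K\ge3$ and $M_1\ge1$. Suppose that $A(0)$ is real symmetric and has at most $M_1$ eigenvalues in $(-\gamma,\gamma)$, and that*
$$\|A(0)^{-1}\|\le K,\qquad\|A(z)-A(0)\|\le\gamma/M\quad\text{for }|z|\le6 .$$
*Then, for $h\ge1$, we have $\|A(t)^{-1}\|\le\gamma^{-1}K^{CM_1h}$ for all $t\in[0,1]$ outside a set of measure $e^{-h}$. The constant $C$ is absolute.*

The proof is in the Appendix.

## 3. Semi-algebraic sets

A set has *complexity* at most $B\ge2$ if it is a Boolean combination of sign conditions on at most $B$ real polynomials of degree at most $B$. The complexity of a function is that of its graph. In this section, $C$ depends only on the number of variables. We use two standard results.

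- *Quantifier elimination* [BPR, Chapter 14]. A set defined by a first order formula with a bounded number of variables and quantifiers, involving at most $B$ polynomials of degree at most $B$, has complexity at most $B^C$. The size of the coefficients plays no role.
- *Dimension* [BCR, Sections 2.8 and 9.3]. Projections do not increase the dimension of a semi-algebraic set $X$. The set $\overline X\setminus X$ has measure zero, and so has $X$ if it is not of full dimension. If $\dim X\le j$, then all but finitely many level sets of a continuous semi-algebraic function on $X$ have dimension at most $j-1$.

### 3.1. Oscillation

**Lemma 3.1.** *Let $h:\mathbb R^j\to[-\rho,\rho]$ have complexity $B$ and vanish outside a unit cube. For $0<t\le1$,*
$$\int\sup_{|x'-x|\le t}|h(x')-h(x)|\,dx\le B^C\rho t.$$

The proof is in the Appendix.

**Corollary 3.1.** *Let $X$ have complexity $B$.*

*(i) If $X$ lies in a unit cube and $t\le1$, its $t$-neighbourhood has measure at most $\operatorname{meas}X+B^Ct$.*

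*(ii) If $X$ lies in a unit cube and has positive measure, it contains a cube of radius $B^{-C}\operatorname{meas}X$.*

*(iii) If $X$ fills at most half of a cube of radius $t$, some point of that cube is at distance at least $B^{-C}t$ from $X$.*

*Proof.* Apply Lemma 3.1 to $h=1_X$. The centres of the cubes of radius $t$ that meet both $X$ and its complement form a set of measure at most $B^Ct$. This gives (i) and (ii). For (iii), rescale and apply (ii) to the complement of $X$ in the cube. ∎

### 3.2. Lifting of segments

For a subset $W$ of a product, write $W(\xi)=\{\theta:(\xi,\theta)\in W\}$. Generic continuity properties of semi-algebraic set-valued maps are known, see [DP]. We need the following quantitative statement.

**Lemma 3.2 (Lifting).** *Let $\mathcal O$ be a cube of side at most $1$, and let $\rho,\Gamma\ge1$. Let $W\subset\mathcal O\times[-\rho,\rho]^D$ be compact, of complexity $B$. There is a set $E$ with $\operatorname{meas}E\le B^C\rho/\Gamma$ and the following property.*

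*If $\xi\notin E$, if $\xi_0,\xi_1$ are within $1/\Gamma$ of $\xi$, and if $\theta_0\in W(\xi_0)$, then there is a $\Gamma$-Lipschitz map $\theta$ on the segment $[\xi_0,\xi_1]$ whose graph lies in $W$, with $\theta(\xi_0)=\theta_0$.*

*Proof.* For $0<t\le1/\Gamma$, let $X_t$ be the set of $\xi$ for which the compact set
$$\Big\{\theta\in W(\xi):\ \sup_{|\xi'-\xi|\le t}\operatorname{dist}(\theta,W(\xi'))\ge\Gamma t\Big\}$$
is not empty. The distance to the empty set is $+\infty$. On $X_t$, let $h(\xi)$ be the lexicographically smallest point of this set, plus $(2\rho,\dots,2\rho)$. Put $h=0$ elsewhere. Then $h$ has complexity at most $B^C$.

For $\xi\in X_t$ we have $\sup_{|\xi'-\xi|\le t}|h(\xi')-h(\xi)|\ge\Gamma t$. If all these $\xi'$ lie in $X_t$, this follows from the definition of $X_t$. Otherwise the supremum is at least $\rho\ge\Gamma t$. Lemma 3.1, applied to the components of $h$, gives $\operatorname{meas}X_t\le B^C\rho/\Gamma$.

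By Corollary 3.1(i), the $1/\Gamma$-neighbourhood $E_t$ of $X_t$ obeys a bound of the same form. By Fatou's lemma, so does $E=\liminf_{j\to\infty}E_{1/j}$.

If $\xi\notin E$, the segment $[\xi_0,\xi_1]$ misses $X_t$ for arbitrarily small $t$. Walk along it in steps of length $t$. Starting from $\theta_0$, we can choose points of the successive fibres with jumps at most $\Gamma t$. Interpolate linearly and let $t\to0$. The Arzelà–Ascoli theorem and the closedness of $W$ give the required map. ∎

## 4. An abstract superposition theorem

Let $P$ be a real even polynomial of degree $m\ge2$ on $\mathbb R^D$, $D\ge2$, with principal part $P_m$. With $f$ as in (1.2), we study
$$P(-\mathrm i\nabla)u=f(u),\qquad u=u(X),\quad X\in\mathbb R^D,\tag{4.1}$$
under the following hypotheses.

**(A1) Irreducibility.** $P$ is irreducible over $\mathbb C$, and $P(0)\ne0$.

**(A2) Asymptotics.** For every multi-index $\alpha$ of order at least $2$, we have $\partial^\alpha P(\zeta)/|\nabla P(\zeta)|\to0$ as $|\zeta|\to\infty$.

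**(A3) Curvature.** The Hessian $P_m''$ has rank at least $D-1$ at some point.

Let $\mathbf e$ be the first coordinate vector of $\mathbb R^D$, and let $\Sigma=\{\zeta\in\mathbb R^D:P(\zeta)=0,\ \partial_1P(\zeta)\ne0\}$.

**Definition 4.1.** A tuple $q\in\Sigma^n$ is *admissible* if $P_m(q_i)\neq0$ for all $i$ and the normals $\nabla P(q_i)$ are pairwise non-parallel.

**Theorem 4.1 (Superposition).** *Assume (A1)–(A3). Let $a_1,\dots,a_n\in\mathbb R\setminus\{0\}$, and let $\mathcal K\subset\Sigma^n$ be a compact set of admissible tuples. There is $c>0$ such that, for every small $\varepsilon>0$ and all $q\in\mathcal K$ outside a set of surface measure at most (1.3), equation (4.1) has a solution*
$$u(X)=\varepsilon\sum_{\ell\in\mathbb Z^n}U_\ell\,e^{\mathrm i(\ell p)\cdot X},\qquad\ell p=\sum_i\ell_ip_i,\qquad p_i=q_i+\mu_i\mathbf e,\tag{4.2}$$
*with real $\mu_i$ and real $U_\ell=U_{-\ell}$ satisfying*
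$$U_{e_i}=\frac{a_i}2,\qquad|\mu|+\sum_{\ell\ne\pm e_1,\dots,\pm e_n}|U_\ell|e^{\sqrt{|\ell|}}\le\varepsilon^{1/2}.\tag{4.3}$$
*The first coordinates of $p_1,\dots,p_n$ are rationally independent.*

**Corollary 4.1.** *For almost every $q\in\Sigma^n$, the set of $\varepsilon>0$ for which a solution (4.2)–(4.3) exists has density one at $0$.*

Near each of its points, $\Sigma$ is an analytic semi-algebraic graph over the last $D-1$ coordinates. By compactness it suffices to treat $\mathcal K=q(\mathcal O)$, where $\mathcal O\subset\mathbb R^{n(D-1)}$ is a closed cube of side at most $1$. For $\xi=(k_1,\dots,k_n)\in\mathcal O$, the point $q_i(\xi)$ lies on such a graph over $k_i$. The map $q$ is holomorphic near $\mathcal O$.

From now on, constants may depend on $P,f,n,a,\mathcal O$. They do not depend on $\varepsilon$ or on the step of the iteration.

**Lemma 4.1 (Large frequencies).** *There is $C_1\ge2$ such that, for large $R$ and $|\zeta|\ge R^{C_1}$,*
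$$|\nabla P(\zeta)|\ge R,\qquad|\nabla P(\zeta+w)-\nabla P(\zeta)|\le\tfrac12|\nabla P(\zeta)|\quad\text{for }|w|\le R^2 .$$

*Proof.* The supremum over $|\zeta|\ge t$ of the moduli of the quotients in (A2) is semi-algebraic in $t$ and tends to zero. It is therefore $O(t^{-c})$ for some $c>0$. Some derivative of order $m$ is a non-zero constant, which gives the first bound. Taylor's formula gives the second. ∎

We next introduce the quantities on which Diophantine conditions will be imposed. For $w_1,\dots,w_r\in\mathbb R^D$, put
$$\Psi_r(w)=(\mathbf e\cdot w_1)\det\big(P_m''(w_1)[w_j,w_l]\big)_{j,l\le r}\quad(1\le r<D),\qquad\Psi_D(w)=\det(w_1,\dots,w_D).$$
Each $\Psi_r$ is homogeneous in each $w_j$ separately.

No $\Psi_r$ is the zero polynomial. Indeed, by (A3) a generic $w_1$ satisfies $\mathbf e\cdot w_1\ne0$, $P_m(w_1)\ne0$ and $\operatorname{rank}P_m''(w_1)\ge D-1$. By Euler's identity, $w_1$ is not isotropic for $P_m''(w_1)$. It can thus be completed to an orthogonal family of $D-1$ non-isotropic vectors.

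**Definition 4.2.** A *frame* of rank $r\le\min(n,D)$ is an $r\times n$ matrix $z$ with entries in $[-1,1]$, of which $r$ columns form a permutation matrix. It has *denominator* $\kappa\in\mathbb N$ if $\kappa z$ is integral. We denote its rows by $z^j$ and write $zp=(z^1p,\dots,z^rp)$.

If $r\le D$ independent integer vectors have size at most $h$, their span is the row space of a frame of denominator at most $r!\,h^r$. To see this, multiply their matrix by the inverse of an $r\times r$ submatrix whose determinant has the largest modulus.

Put $\mathcal S=\{\pm e_1,\dots,\pm e_n\}$. Let $\mathcal F$ be the following family of polynomials in $p$:
$$\Psi_r(zp)\ \ (z\text{ a frame}),\qquad|\ell|^{-m}P(\ell p)\ \ (0\ne\ell\in\mathbb Z^n\setminus\mathcal S),\qquad P_m(yp)\ \ (y\in\mathbb R^n,\ |y|=1).$$

**Lemma 4.2 (Non-degeneracy).** *There are an integer $j_0\ge1$ and $c_0>0$ with the following property. Let $\mu(\xi)\in\mathbb R^n$ be a rational function of $q(\xi)$ of degree at most $B$, and let $p_i=q_i+\mu_i\mathbf e$. Let $\mathcal D\subset\mathcal O$ be the set where its denominator does not vanish and its derivatives of orders $0,\dots,j_0+1$ are at most $c_0$ in norm. Then*
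$$\operatorname{meas}\{\xi\in\mathcal D:|\Phi(p(\xi))|\le t\}\le B^Ct^{1/j_0}\qquad\text{for all }\Phi\in\mathcal F,\ t>0 .$$

*Proof.* We first show that no $\Phi\circ q$ vanishes identically. By (A1), a polynomial that vanishes on an open piece of $\Sigma$ is divisible by $P$.

A non-zero homogeneous polynomial cannot vanish on an open piece of a translate $\Sigma+w$. Otherwise its factor $P(\cdot-w)$ would be homogeneous, so that $P=P_m(\cdot+w)$. Since $P$ is even, its part of degree $m-1$, namely $\partial_wP_m$, would vanish. Then $P=P_m$, contrary to $P(0)\ne0$.

For a frame $z$ we have $z^jq=q_{i_j}+w_j$, where the indices $i_j$ are distinct and the $w_j$ depend only on the other $q_i$. Applying the previous paragraph to one variable at a time gives $\Psi_r(zq)\not\equiv0$.

If $y\in\mathbb R^n$ has two non-zero entries, then $\xi\mapsto yq(\xi)$ is a submersion, by admissibility. So neither $P(yq)$ nor $P_m(yq)$ vanishes identically. For vectors with one non-zero entry, we have $P_m(q_i)\ne0$. Also, $P(jq_i)\equiv0$ with $j\neq 0$ forces $P(j\,\cdot)=j^mP$, and evaluation at $0$ gives $j=\pm1$.

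The family $\mathcal F$ is compact, because its third part contains the accumulation points of the second. By analyticity and compactness, there are $j_0$ and $c>0$ such that every $\Phi\circ q$ has, at every point of $\mathcal O$, a derivative of order at most $j_0$ of modulus at least $2c$. If $c_0$ is small, the same holds for $\Phi\circ p$ on $\mathcal D$ with $c$ in place of $2c$, and its derivatives of order $j_0+1$ are bounded there.

The set $X$ in the statement has complexity at most $B^C$. If it has positive measure, Corollary 3.1(ii) shows that it contains a cube of small radius $t'=B^{-C}\operatorname{meas}X$. Taylor's formula on this cube gives $t\ge c'(t')^{j_0}$. ∎

## 5. Proof of Theorem 4.1

### 5.1. The equations

The unknown is an even sequence $v=(v_\ell)_{\ell\in\mathbb Z^n}$. It encodes both the frequency shifts and the Fourier coefficients:
$$\mu_i=v_{\pm e_i},\qquad p_i=q_i+\mu_i\mathbf e,\qquad U_{\pm e_i}=a_i/2,\qquad U_\ell=v_\ell\quad(\ell\notin\mathcal S).$$
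We identify $U$ with the corresponding function on $\mathbb T^n$ and put $g(y)=\varepsilon^{-2}f(\varepsilon y)$. Equation (4.1) becomes
$$F(v)_\ell:=P(\ell p)U_\ell-\varepsilon g(U)_\ell=0,\qquad\ell\in\mathbb Z^n.\tag{5.1}$$
For $\zeta\in\mathbb R^D$ define
$$L(\zeta)(x,y)=P(\zeta+xp)\delta_{xy}-\varepsilon g'(U)_{x-y}.$$
For real data this matrix is real symmetric. It satisfies
$$L(\zeta)(x+\ell,y+\ell)=L(\zeta+\ell p)(x,y).\tag{5.2}$$

Let $J$ be obtained from $L(0)$ by replacing the columns $y=\pm e_i$ with
$$J(x,y)=\tfrac12x_i\,\partial_1P(xp)\,U_x\quad(x\notin\mathcal S),\qquad J(x,y)=\tfrac12a_i\,\partial_1P(p_i)\,\delta_{xy}\quad(x\in\mathcal S).$$
Then $J$ commutes with the reflection $\ell\mapsto-\ell$, and on even sequences it equals $dF(v)$.

**Definition 5.1.** A point $\zeta$ is *$(R,s)$-regular* for $L$ if, for every rectangle $\Lambda\subset Q_R$,
$$|L_\Lambda(\zeta)^{-1}(x,y)|\le\exp\Big(R^{1/4}-s\sqrt{|x-y|}\Big),\qquad x,y\in\Lambda .$$

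For large $R$, regularity implies $|L_\Lambda(\zeta)^{-1}|_s\le\frac12\exp(2R^{1/4})$. It is implied by the bounds $|L_\Lambda(\zeta)^{-1}|_s\le\exp(R^{1/4})$.

### 5.2. Separation of the singular sites

Put $\tau=j_0(nD+2)$. We say that $p$ is *$(H,N)$-Diophantine* if
$$|\Psi_r(zp)|\ge(\kappa H)^{-\tau}\quad\text{for every frame }z\text{ of any rank }r\text{ and denominator }\kappa\le N.\tag{5.3}$$
Throughout, $p$ stays in a fixed bounded set.

**Lemma 5.1 (Chains).** *There is $C_2$ with the following property. Let $H$ be a large integer, let $N\ge H^{C_2}$, and let $p$ be $(H,N)$-Diophantine. Let $\zeta\in\mathbb R^D$, and let $y_1,\dots,y_T\in\mathbb Z^n$ be distinct points with*
$$|y_{i+1}-y_i|\le H,\qquad|P(\zeta+y_ip)|\le1,\qquad|\zeta+y_ip|\ge H^{C_2}.$$
*Then $T<H^{C_2}$.*

*Proof.* Let $\mathcal P$ be the space of real polynomials of degree at most $m$ on $\mathbb R^n$, and let $M_0=\dim\mathcal P$. For $Y\subset\mathbb R^n$, let $\mathcal I(Y)\subset\mathcal P$ be the subspace vanishing on $Y$. Put $T_j=H^{b^j}$, where the integer $b$ is chosen below. The constants $C$ in this proof do not depend on $b$. Suppose that $T\ge T_{M_0}$.

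*Step 1: a recurring pattern.* Start with a block of $T_{M_0}$ consecutive points. Whenever the current block, of length $T_{j+1}$, has a sub-block of length $T_j$ with strictly larger $\mathcal I$, pass to that sub-block. This can happen at most $M_0-1$ times. We end with a block of length $T_{j+1}$, $j\ge0$, all of whose sub-blocks of length $T_j$ have the same space $\mathcal I$.

Put $h=HT_j\le T_j^2$, and cut the block into $T_{j+1}/T_j$ sub-blocks. A sub-block with first point $y$ contains a subset $y+Y$ with the same $\mathcal I$, where $0\in Y\subset Q_h$ and $\#Y\le M_0$. There are at most $h^C$ possible sets $Y$. One of them therefore occurs for a set $Z$ of first points with
$$\#Z\ge h^{-C}T_{j+1}.\tag{5.4}$$

*Step 2: translation invariance.* Fix this $Y$ and let
$$E=\{w\in\mathbb R^n:\partial_w\mathcal I(Y)\subset\mathcal I(Y)\}.$$
By Cramer's rule, $\mathcal I(Y)$ has a basis of polynomials with integer coefficients of size at most $h^C$. Thus $E$ is defined by integer linear equations of size at most $h^C$, and it has an integer basis of size at most $h^C$.

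For $y,y'\in Z$, translation by $y-y'$ preserves $\mathcal I(Y)$. So do its integer multiples and then, by polynomial dependence, its real multiples. Differentiating gives $Z-Z\subset E$. If $E=0$, then $\#Z=1$. Otherwise, choose a frame $z$ of rank $r=\min(\dim E,D)$ with rows in $E$ and denominator $\kappa\le h^C$. We have $\kappa\le N$ if $C_2$ is large in terms of $b$.

Each functional $\phi\mapsto\partial_{z^{j_1}}\cdots\partial_{z^{j_l}}\phi(0)$ vanishes on $\mathcal I(Y)$. It is therefore a combination of the evaluations at the points of $Y$, with coefficients at most $h^C$ by Cramer's rule. For $y\in Z$, apply this to $\phi=\pi(y+\cdot)$, where $\pi(x)=P(\zeta+xp)$. Since $|\phi|\le1$ on $Y$,
$$|\partial_{z^{j_1}}\cdots\partial_{z^{j_l}}\pi(y)|\le h^C,\qquad y\in Z.\tag{5.5}$$

*Step 3: conclusion.* If $r=D$, then (5.3) and the first order case of (5.5) give $|\nabla P(\zeta+yp)|\le h^C$. This contradicts Lemma 4.1 if $C_2$ is large in terms of $b$.

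Hence $r=\dim E<D$. For $y,y'\in Z$, write $y-y'=\sum_lc_lz^l$. The function $\partial_{z^1}^{m-2}\partial_{z^i}\pi$ is affine, and the difference of its values at $y$ and $y'$ is
$$(m-2)!\sum_lP_m''(z^1p)[z^ip,z^lp]\,c_l .$$
By (5.5) and (5.3), $|c_l|\le h^C$. In every case, then, $\#Z\le h^C$. By (5.4), $T_j^b=T_{j+1}\le T_j^C$. This is false once we fix $b>C$. We then choose $C_2\ge b^{M_0}$ large enough for the two requirements above. ∎

### 5.3. The iterative lemma and the first step

Define scales $N_\nu$, $\nu\ge-1$, by
$$N_1=\log\varepsilon^{-1},\qquad\log N_{\nu+1}=(\log N_\nu)^3 .$$
With a constant $\beta\in(0,1/4)$ fixed in (5.9) below, put
$$\lambda_\nu=N_\nu^\beta,\qquad K_\nu=e^{2N_\nu^{1/4}},\qquad\delta_\nu=e^{-N_\nu^{1/3}},\qquad r_\nu=K_{\nu-1}^{-2},\qquad s_\nu=1+2^{-\nu}.$$
For any fixed $c,C>0$ and small $\varepsilon$, we have for all $\nu$
$$2^\nu\le N_\nu^c,\qquad e^{C\log^2N_\nu}\le N_{\nu+1}^c,\qquad N_{\nu+3}^C\le e^{N_\nu^c}.\tag{5.6}$$
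All comparisons between scales below follow from (5.6). The symbol $o(1)$ refers to $\varepsilon\to0$ and is uniform in $\nu$.

Let $F_\nu$ be (5.1) with $g$ replaced by its Taylor polynomial $g_\nu$ of degree $\lceil N_\nu\rceil$. On a fixed ball of the algebra $\|\cdot\|_s$, the maps $g,g_\nu$ and their first two derivatives are uniformly bounded. On such a ball, $\varepsilon(g-g_\nu)$ and $\varepsilon(g'-g_\nu')$ have norm at most $e^{-N_\nu}$.

We construct even sequences $v_\nu(\xi)$ supported in $Q_{N_\nu}$, starting from $v_0=v_1=0$. Their entries will be real rational functions of $q(\xi)$, with a common denominator and of degree at most $\exp(C_0\log^2N_\nu)$. We write $p^\nu,L_\nu,J_\nu$ for the objects built from $v_\nu$ and $g_\nu$.

Let $\mathcal B_\nu\subset\mathcal O\times\mathbb R^D$ be the set of $(\xi,\zeta)$ such that the denominator does not vanish at $\xi$ and $\zeta$ is not $(N_\nu,s_\nu)$-regular for $L_\nu(\xi;\cdot)$. By Cramer's rule,
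$$\mathcal B_\nu\text{ has complexity at most }\exp(C\log^2N_\nu).\tag{5.7}$$

**Lemma 5.2 (Iterative lemma).** *For small $\varepsilon$ there are such $v_\nu$ and measurable sets $\mathcal O\supset\mathcal G_0=\mathcal G_1\supset\mathcal G_2\supset\cdots$ with*
$$\operatorname{meas}(\mathcal O\setminus\mathcal G_1)\le C/\lambda_2,\qquad\operatorname{meas}(\mathcal G_\nu\setminus\mathcal G_{\nu+1})\le C/\lambda_{\nu+1},$$
*such that the following hold for every $\xi\in\mathcal G_\nu$.*

**(S1)$_\nu$** *On the complex polydisc of radius $r_\nu$ about $\xi$, the denominator of $v_\nu$ does not vanish and $\|F_\nu(v_\nu)\|_{s_\nu}\le\delta_\nu$. If $\nu\ge1$, then also $\|v_\nu-v_{\nu-1}\|_{s_{\nu-1}}\le\delta_{\nu-1}^{1/2}$ there.*

**(S2)$_\nu$** *The set $\mathcal B_\nu(\xi)$ has measure at most $e^{-\lambda_\nu}$ in every unit cube.*

**(S3)$_\nu$** *Let $\xi'$ be real with $|\xi'-\xi|\le r_\nu/2$, and let $\zeta\in\mathcal B_\nu(\xi')$ with $|\zeta|\ge N_\nu^{C_1}$. Then, for some rectangle $\Lambda\subset Q_{N_\nu}$, the matrix $L_{\nu,\Lambda}(\xi';\zeta)$ has an eigenvalue of modulus at most $e^{-3\lambda_\nu}$.*

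**(S4)$_\nu$** *If $\nu\ge1$, the restriction of $J_\nu$ to $Q_{N_{\nu+1}}$ has an inverse of $|\cdot|_{s_\nu}$-norm at most $K_\nu$.*

We record a consequence of (S1). Apply Cauchy's estimate to each increment $v_j-v_{j-1}$, $j\le\nu$, and sum. On the polydisc of radius $r_\nu/2$ we get
$$\sum_\ell(1+|\ell|)^m\,|\partial_\xi^\alpha v_{\nu,\ell}|\,e^{s_{\nu-1}\sqrt{|\ell|}}=o(1)\qquad\text{for }\alpha\text{ of order at most }j_0+1.\tag{5.8}$$
In particular, the convolution part of $L_\nu$ and the off-diagonal part of $J_\nu$ are $o(1)$ in the corresponding matrix norm.

*Proof for $\nu=0,1$.* Let $\mathcal G_1$ consist of the $\xi\in\mathcal O$ at distance at least $1/\lambda_2$ from $\partial\mathcal O$ such that
$$|P(\ell q)|\ge2/K_1\qquad\text{for all }\ell\in Q_{N_2}\setminus\mathcal S .$$
Lemma 4.2 with $\mu=0$, together with $P(0)\ne0$, gives the measure bound.

Since $P(\pm q_i)=0$, we have $\|F_\nu(0)\|_2\le C\varepsilon=Ce^{-N_1}$. This proves (S1). On $Q_{N_2}$, the matrix $J_1$ is an $O(\varepsilon)$ perturbation of a diagonal matrix whose entries have modulus at least $2/K_1$. So (2.1) gives (S4)$_1$.

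Likewise, $\zeta\in\mathcal B_\nu(\xi')$ implies $|P(\zeta+\ell q(\xi'))|<2\exp(-N_\nu^{1/4})$ for some $\ell\in Q_{N_\nu}$. This gives (S3), with $\Lambda=\{\ell\}$. In a suitable direction the $m$-th derivative of $P$ is a non-zero constant. Hence $\{|P|\le t\}$ has measure at most $Ct^{1/m}$ in every unit cube, and (S2) follows. ∎

### 5.4. The iterative step

Assume Lemma 5.2 up to the index $\nu\ge1$. We abbreviate
$$N=N_{\nu+1},\qquad\lambda=\lambda_{\nu+1},\qquad\sigma=2^{-\nu-2},\qquad s'=s_\nu-\sigma=s_{\nu+1}+\sigma .$$
With $\chi=2nD+4n+16$, introduce the intermediate lengths
$$H=\lceil\lambda^3\rceil,\qquad H_1=H^{C_2+1},\qquad R_0=H_1^5,\qquad\rho=R_0^{C_1}+1,\qquad\rho_j=\rho^{\chi^j}.$$
We have $\rho_{2D+2}\le\lambda^C$ with $C$ independent of $\beta$. Fix $\beta$ so small that
$$\rho_{2D+2}\le\sqrt N.\tag{5.9}$$
Define the annuli
$$\mathcal A_j=\{\ell\in\mathbb Z^n:\rho_{2j-1}\le|\ell|\le\rho_{2j}\},\qquad1\le j\le D+1 .$$

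The following proposition involves only the indices up to $\nu$. It is proved in Section 6.

**Proposition 5.1 (Choice of the parameters).** *There is $\mathcal G_{\nu+1}\subset\mathcal G_\nu$, with $\operatorname{meas}(\mathcal G_\nu\setminus\mathcal G_{\nu+1})\le C/\lambda$, such that for $\xi\in\mathcal G_{\nu+1}$:*

*(a) $p^\nu$ satisfies (5.3) with the right-hand side doubled;*

*(b) for each $|\theta|\le\rho$ there is $j\le D+1$ such that $\theta+\ell p^{\nu-1}\notin\mathcal B_{\nu-1}(\xi)$ for all $\ell\in\mathcal A_j$;*

*(c) $\ell p^\nu\notin\mathcal B_\nu(\xi)$ for $N/2\le|\ell|\le N_{\nu+2}$.*

Fix $\xi\in\mathcal G_{\nu+1}$.

#### 5.4.1. The new approximate solution

Let $\xi'$ be complex with $|\xi'-\xi|\le r_{\nu+1}=K_\nu^{-2}$. Let $v$ be even and supported in $Q_N$, with $\|v-v_\nu(\xi')\|_{s_\nu}\le\delta_\nu^{1/2}$. By (5.8), the matrix $J$ built from $\xi'$, $v$ and $g_{\nu+1}$ differs on $Q_N$ from $J_\nu(\xi)$ by at most
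$$N^C\big(r_{\nu+1}+\delta_\nu^{1/2}+e^{-N_\nu}\big)\le(2K_\nu)^{-1}.$$
By (S4)$_\nu$, its inverse has $|\cdot|_{s_\nu}$-norm at most $2K_\nu$. The second differential of $1_{Q_N}F_{\nu+1}$ is bounded by $N^C$ on this ball.

Apply Newton's method to $1_{Q_N}F_{\nu+1}=0$, starting from $v_\nu$. The $s_\nu$-norms $\epsilon_j$ of the errors satisfy
$$\epsilon_0\le2\delta_\nu,\qquad\epsilon_{j+1}\le N^CK_\nu^2\epsilon_j^2 .$$
Thus $\epsilon_j\le\epsilon_0e^{1-2^j}$, and the iterates stay in the ball. Let $v_{\nu+1}$ be the iterate number $\lceil\log_2N\rceil$. Then
$$\|v_{\nu+1}-v_\nu\|_{s_\nu}\le4K_\nu\|F_{\nu+1}(v_\nu)\|_{s_\nu}\le\delta_\nu^{1/2},\tag{5.10}$$
and the error on $Q_N$ is at most $e^{-N}$. Outside $Q_N$ only the nonlinear term is present, and its $s_{\nu+1}$-norm there is at most $e^{-2\sigma\sqrt N}$. The total error is less than $\delta_{\nu+1}$.

By Cramer's rule, a Newton step is a rational map of $(q,v)$ of degree at most $N^C$, with denominator $\det J_{Q_N}\ne0$. The degree is thus multiplied by at most $\exp(C\log^2N)$ in total. It stays below $\exp(C_0\log^2N)$ for $C_0=C+1$. This proves (S1)$_{\nu+1}$, and hence (5.8) for $\nu+1$.

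We also record that, for $\iota\in\{\nu-1,\nu\}$ and $|\zeta|\le\rho$, the restrictions to $Q_{N_{\nu+2}}$ satisfy
$$|L_{\nu+1}(\zeta)-L_\iota(\zeta)|_{s_\nu}+|J_{\nu+1}-J_\iota|_{s_\nu}\le N_{\nu+2}^C\big(\delta_\iota^{1/2}+e^{-N_\iota}\big)\le K_\iota^{-2}.\tag{5.11}$$
In the rest of Section 5.4, $L=L_{\nu+1}$ and $p=p^{\nu+1}$, and regularity refers to $L$.

#### 5.4.2. Large values of $\zeta$

**Lemma 5.3.** *Evaluate $L$ at a real $\xi'$ with $|\xi'-\xi|\le r_{\nu+1}/2$. Let $R\ge R_0$ and $|\zeta|\ge R^{C_1}$. If $\|L_\Lambda(\zeta)^{-1}\|\le e^{3\lambda}$ for all rectangles $\Lambda\subset Q_R$, then $\zeta$ is $(R,s')$-regular.*

*Proof.* We have $|p(\xi')-p^\nu(\xi)|\le CK_\nu^{-2}$. By Proposition 5.1(a), $p(\xi')$ is $(H,N)$-Diophantine.

Let $S=\{y\in\Lambda:|P(\zeta+yp)|\le1\}$. Divide $S$ into clusters by joining points at distance at most $H$. By Lemma 5.1, each cluster has diameter at most $H_1$.

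A Neumann series gives $|L_{\Lambda\setminus S}^{-1}|_{s_\nu}\le2$. Let $A$ be the Schur complement of $L_{\Lambda\setminus S}$ in $L_\Lambda$. It is a symmetric matrix on $S$, whose off-diagonal part has $|\cdot|_{s_\nu}$-norm at most $1$. Since $A^{-1}$ is a block of $L_\Lambda^{-1}$, we have $\|A^{-1}\|\le e^{3\lambda}$.

Write $A=A_0+A_1$, where $A_0$ contains the entries within clusters. Then
$$\|A_1\|\le|A_1|_{s'}\le e^{-\sigma\sqrt H}\le e^{-5\lambda},\qquad\text{so}\qquad\|A_0^{-1}\|\le2e^{3\lambda}.$$
Now use the concave weight $w(t)=\min(t/H_1,s'\sqrt t)$. It is at most $1$ within a cluster, so $A_0^{-1}$ has $w$-norm at most $C(3H_1)^ne^{3\lambda}\le e^{4\lambda}$. By (2.1) and the block inversion formula, $L_\Lambda^{-1}$ has $w$-norm at most $e^{5\lambda}$.

Finally, $s'\sqrt t\le w(t)+H_1$. Therefore $|L_\Lambda^{-1}|_{s'}\le e^{2H_1}\le\exp(R^{1/4})$. ∎

The case $R=N$ is (S3)$_{\nu+1}$. We return to the parameter $\xi$. Call $\zeta$ *good* if it is $(R,s')$-regular for some $R\in[R_0,\sqrt N]$.

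**Lemma 5.4.** *In a unit cube contained in $\{|\zeta|\ge R_0^{C_1}\}$, all points are good outside a set of measure $e^{-2\lambda}$.*

*Proof.* By Lemma 4.1, there are a coordinate $j$ and a sign such that $\pm\partial_jP(\zeta+yp)\ge1$ for all $\zeta$ in the cube and all $y\in Q_{R_0}$. For $\Lambda\subset Q_{R_0}$, each ordered eigenvalue of $L_\Lambda(\zeta)$ is then monotone in $\zeta_j$, with speed at least $1$. The hypothesis of Lemma 5.3, with $R=R_0$, thus fails on a set of measure at most $2(3R_0)^{3n}e^{-3\lambda}\le e^{-2\lambda}$. ∎

#### 5.4.3. Bounded values of $\zeta$

**Lemma 5.5.** *In a unit cube contained in $\{|\zeta|\le\rho\}$, all points are good outside a set of measure $e^{-2\lambda}$.*

*Proof.* Divide the cube into cubic cells with side between $r_\nu/2$ and $r_\nu$, and fix a cell. We have $(3N)^ne^{-\lambda_\nu}<(r_\nu/2)^D$. By (S2)$_\nu$, the cell contains a point $\zeta_0$ with
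$$\zeta_0+\ell p^\nu\notin\mathcal B_\nu(\xi)\qquad\text{for all }\ell\in Q_N.\tag{5.12}$$
Let $\{R'\le|\ell|\le R\}$, with $R=(R')^\chi$, be the annulus that Proposition 5.1(b) assigns to $\theta=\zeta_0$. Fix a rectangle $\Lambda\subset Q_R$, and put $M=\#\Lambda$ and $\mathcal C=\Lambda\cap Q_{R'}$.

Let $\iota\in\{\nu-1,\nu\}$ and $y\in\Lambda$. By (5.2), (5.11) and (2.1),
$$\zeta_0+yp^\iota\notin\mathcal B_\iota(\xi)\quad\Longrightarrow\quad|L_{\Lambda_y}(\zeta_0)^{-1}|_{s_\nu}\le K_\iota,\qquad\Lambda_y=\Lambda\cap(y+Q_{N_\iota}).\tag{5.13}$$
Since $4K_\iota\le\exp(\sigma\sqrt{N_\iota})$, these sets can be used in Lemma 2.1.

With $\iota=\nu$, (5.12) and Lemma 2.1(i) give $\|L_\Lambda(\zeta_0)^{-1}\|\le2K_\nu$. With $\iota=\nu-1$, Lemma 2.1(ii) shows that $L_\Lambda(\zeta_0)$ has at most $(3R')^n$ eigenvalues of modulus less than $\gamma=(2K_{\nu-1}M)^{-1}$.

For complex $\zeta$ with $|\zeta-\zeta_0|\le6r_\nu$, the diagonal matrix $L_\Lambda(\zeta)-L_\Lambda(\zeta_0)$ has norm at most
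$$N^CK_{\nu-1}^{-2}\le\gamma/M.\tag{5.14}$$
Apply Lemma 2.2, with $h=3\lambda$, on each segment from $\zeta_0$ to the boundary of the cell. Integrate in polar coordinates and use $\log(2K_\nu)\le\lambda\le R'$. We find
$$\|L_\Lambda(\zeta)^{-1}\|\le\exp\big((R')^{n+3}\big)\tag{5.15}$$
outside a fraction $De^{-3\lambda}$ of the cell.

By (5.14), the bounds (5.13) for $\iota=\nu-1$ and $y\notin\mathcal C$ persist throughout the cell, with an extra factor $2$. Wherever (5.15) holds, Lemma 2.1(iii) therefore gives
$$|L_\Lambda(\zeta)^{-1}|_{s'}\le\exp\big((R')^{n+4}\big)\le\exp(R^{1/4}).$$
There are at most $(3N)^{2n}$ rectangles $\Lambda$. So $\zeta$ is $(R,s')$-regular outside a fraction $e^{-2\lambda}$ of the cell. By (5.9), $R_0\le R\le\sqrt N$. ∎

#### 5.4.4. The new inverses

*Proof of (S2)$_{\nu+1}$.* Every unit cube falls under Lemma 5.4 or Lemma 5.5. Hence, for $\zeta$ in a given unit cube, all the points $\zeta+yp$ with $y\in Q_N$ are good, except on a set of measure $(3N)^ne^{-2\lambda}\le e^{-\lambda}$.

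Take such a $\zeta$, with corresponding lengths $R_y$, and a rectangle $\Lambda\subset Q_N$. Lemma 2.1(i) applies with $\Lambda_y=\Lambda\cap(y+Q_{R_y})$, because $2R_y^{1/4}\le\sigma\sqrt{R_y}$. It gives
$$|L_\Lambda(\zeta)^{-1}|_{s_{\nu+1}}\le\exp(2N^{1/8})\le\exp(N^{1/4}).$$
Thus $\zeta\notin\mathcal B_{\nu+1}(\xi)$. ∎

*Proof of (S4)$_{\nu+1}$.* We apply Lemma 2.1(i) to $J_\nu$ on $\Lambda=Q_{N_{\nu+2}}$. For $|y|<N/2$, take $\Lambda_y=Q_N$ and use (S4)$_\nu$.

For $|y|\ge N/2$, take $\Lambda_y=\Lambda\cap(y+Q_{N_\nu})$. This set misses $\mathcal S$, so $J_\nu$ and $L_\nu(0)$ agree on it. By Proposition 5.1(c) and (5.2), the inverse there has $|\cdot|_{s_\nu}$-norm at most $K_\nu$.

We obtain $|J_{\nu,\Lambda}^{-1}|_{s'}\le2K_\nu$. By (5.11), $|J_{\nu+1,\Lambda}^{-1}|_{s'}\le4K_\nu\le K_{\nu+1}$. ∎

This proves Lemma 5.2, given Proposition 5.1.

### 5.5. Convergence

**Proof of Theorem 4.1 completed.** The complement of $\mathcal G_\infty=\bigcap_\nu\mathcal G_\nu$ in $\mathcal O$ has measure at most
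$$C/\lambda_2=C\exp\big(-\beta(\log\log\varepsilon^{-1})^3\big).$$
For $\xi\in\mathcal G_\infty$, (S1) shows that $v_\nu$ converges in $\|\cdot\|_1$ to a real even sequence $v$, and that every component of $F(v)$ vanishes. By (5.10),
$$\|v\|_1\le CK_1\varepsilon+2\delta_2^{1/2}\le\varepsilon^{1/2}.$$
So (4.2) is a smooth solution of (4.1) satisfying (4.3).

Let $0\ne\ell\in\mathbb Z^n$. One of $\pm\ell/|\ell|$ is a frame of rank one and denominator $|\ell|$. For large $\nu$, Proposition 5.1(a) and the first factor of $\Psi_1$ give $|\mathbf e\cdot\ell p^\nu|\ge N_{\nu+1}^{-C}$. Since $|p-p^\nu|\le2\delta_\nu^{1/2}$, we get $\mathbf e\cdot\ell p\ne0$. ∎

**Proof of Corollary 4.1.** By (A1), no open piece of $\Sigma$ lies in a hyperplane or in $\{P_m=0\}$. By analyticity, almost every tuple is admissible, so we may work on $q(\mathcal O)$.

The set of $(\xi,\varepsilon)$ for which a solution (4.2)–(4.3) exists is relatively closed, because balls of $\|\cdot\|_1$ are compact for $\|\cdot\|_0$. The bound (1.3) is integrable at $0$ for the measure $d\varepsilon/\varepsilon$. By Fubini's theorem, for almost every $\xi$ the small exceptional values of $\varepsilon$ have finite $d\varepsilon/\varepsilon$-measure. They therefore have density zero at $0$. ∎

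## 6. Measure estimates: proof of Proposition 5.1

We keep the notation of Section 5.4. The semi-algebraic sets in this section are obtained from $v_\iota$ and $\mathcal B_\iota$, $\iota\in\{\nu-1,\nu\}$, by a bounded number of first order constructions. By (5.7), their complexities are at most $B=\exp(C\log^2N_\nu)$. By (5.6), *any fixed power of $B$ is less than $\lambda$*.

### 6.1. The Diophantine conditions

By (5.8), $\mathcal G_\nu$ is contained in the set $\mathcal D$ that Lemma 4.2 associates with $p^\nu$. There are at most $C\kappa^{nD}$ frames of denominator $\kappa$. Hence (a) fails on a subset of $\mathcal G_\nu$ of measure at most
$$C\lambda\sum_{\kappa\ge1}\kappa^{nD}(\kappa H)^{-nD-2}\le C/\lambda .$$

### 6.2. Escaping from one resonance

Fix $\iota\in\{\nu-1,\nu\}$, and write $p=p^\iota$ and $\eta=\exp(-\lambda_\iota/D)$. By (5.6), $\eta^{1/2}$ is smaller than $r_\iota/4$ and than any fixed negative power of $N_{\nu+2}$. Define
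$$Y_\ell=\{(\xi,\theta)\in\mathcal O\times\mathbb R^D:\theta+\ell p(\xi)\in\mathcal B_\iota(\xi)\}.$$

**Lemma 6.1 (Escape).** *The following holds for all $\xi\in\mathcal G_\nu$ outside a set of measure $1/\lambda$. Let*
$$|\theta|\le\rho,\qquad\rho^2\le|\ell|\le N_{\nu+2},\qquad(\xi,\theta)\in Y_\ell,\qquad\eta\le t\le\eta^{1/2}.$$
*Then there is $\xi_1$ with $|\xi_1-\xi|\le t$ such that $Y_\ell$ does not meet*
$$\big\{(\xi',\theta'):\ |\xi'-\xi_1|\le t\lambda^{-2},\ \ |\theta'-\theta|\le|\ell|\,t\lambda^{-2}\big\}.\tag{6.1}$$

*Proof. Step 1: the set $\mathcal B_\iota(\xi)$ moves slowly.* Let $W$ be the closure of $\mathcal B_\iota\cap\{|\zeta|\le N_\iota^{C_1}\}$. Discard the set given by Lemma 3.2 for $W$ and $\Gamma=\lambda^2$; its measure is at most $1/\lambda$. Discard also the null set of $\xi$ for which $W(\xi)\setminus\mathcal B_\iota(\xi)$ has positive measure.

Fix a remaining $\xi\in\mathcal G_\nu$. Let $Z$ be the union of $W(\xi)$ and of the zero sets of $\zeta\mapsto\det L_{\iota,\Lambda}(\xi;\zeta)$, over all rectangles $\Lambda\subset Q_{N_\iota}$. These determinants are non-zero polynomials, since their principal parts are powers of $P_m$. By (S2)$_\iota$, the set $Z$ has measure at most $\eta^D$ in every unit cube. We claim that
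$$|\xi'-\xi|\le2\eta^{1/2},\quad\zeta\in\mathcal B_\iota(\xi')\quad\Longrightarrow\quad\operatorname{dist}(\zeta,Z)\le\lambda^2|\xi'-\xi|+\eta.\tag{6.2}$$

For $|\zeta|\le N_\iota^{C_1}$, this follows by lifting the segment from $\xi'$ to $\xi$.

For larger $\zeta$, we use (S3)$_\iota$ at $\xi'$ and then move the parameter to $\xi$. By (5.8) and Lemma 4.1, some $L_{\iota,\Lambda}(\xi;\zeta)$ has an eigenvalue of modulus at most
$$e^{-3\lambda_\iota}+CN_\iota|\nabla P(\zeta)|\,|\xi'-\xi| .$$
Again by Lemma 4.1, within distance $1$ of $\zeta$ this eigenvalue is monotone in one coordinate direction, with speed at least $|\nabla P(\zeta)|/2\ge1$. It therefore vanishes within distance $e^{-3\lambda_\iota}+CN_\iota|\xi'-\xi|$ of $\zeta$. This proves (6.2).

*Step 2: the point $\ell p(\xi)$ moves fast.* Put $\zeta=\theta+\ell p(\xi)\in\mathcal B_\iota(\xi)$. There is $y\in Q_{N_\iota}$ with $|P(\zeta+yp)|\le1$, since otherwise a Neumann series would make $\zeta$ regular. As $|\theta+yp|\le2\rho$, we get
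$$|P_m(\ell p)|\le C\rho|\ell|^{m-1}=o(1)|\ell|^m .$$
The numbers $P_m(p_i)$ are bounded away from zero. So $\ell$ has at least two entries of modulus at least $c|\ell|$. By admissibility, the tangent spaces to $\Sigma$ at the two corresponding points span $\mathbb R^D$, uniformly on $\mathcal O$. By (5.8), the differential of $\xi\mapsto\ell p(\xi)$ then has a right inverse of norm at most $(c_1|\ell|)^{-1}$, with $c_1>0$.

*Step 3: the escape.* The radius $c_1|\ell|t$ lies in $[\eta,1/2]$. By Corollary 3.1(iii), there is $\zeta_1$ with
$$|\zeta_1-\zeta|\le c_1|\ell|t,\qquad\operatorname{dist}(\zeta_1,Z)\ge c_1|\ell|t/\lambda.\tag{6.3}$$
Let $\xi_1-\xi$ be the image of $\zeta_1-\zeta$ under the right inverse. Then $|\xi_1-\xi|\le t$.

For $(\xi',\theta')$ in the set (6.1), Taylor's formula and (5.8) give
$$|\theta'+\ell p(\xi')-\zeta_1|\le C|\ell|(t\lambda^{-2}+t^2)\le C|\ell|t\lambda^{-2}.$$
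If $(\xi',\theta')$ were in $Y_\ell$, then (6.2) would give
$$\operatorname{dist}(\zeta_1,Z)\le C|\ell|t\lambda^{-2}+3\lambda^2t .$$
Since $|\ell|\ge\lambda^4$, this contradicts (6.3). ∎

### 6.3. Elimination of multiple resonances

We prove (b) and (c) together.

- For (b), take $\iota=\nu-1$, $\Theta=[-\rho,\rho]^D$, $b=D$, and the annuli $\mathcal A_1,\dots,\mathcal A_{D+1}$.
- For (c), take $\iota=\nu$, $\Theta=\{0\}$, $b=0$, and replace $\mathcal A_1$ by $\{N/2\le|\ell|\le N_{\nu+2}\}$.

In both cases $b=\dim\Theta$, and $|\ell|\ge\rho_{2j+1}$ on $\mathcal A_{j+1}$. We must bound the measure of the set of $\xi\in\mathcal G_\nu$ for which
$$(\xi,\theta)\in Y_{\ell_1}\cap\dots\cap Y_{\ell_{b+1}}\qquad\text{for some }\theta\in\Theta\text{ and }\ell_j\in\mathcal A_j.\tag{6.4}$$

Put $\eta_j=\eta N_{\nu+2}^j$ and $\Gamma_j=\rho_{2j+1}^{1/2}$. For tuples $\vec\ell\in\mathcal A_1\times\dots\times\mathcal A_j$, we define compact semi-algebraic sets $W_{\vec\ell}$ with
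$$\dim W_{\vec\ell}\le\dim\mathcal O+b-j.\tag{6.5}$$
Start with $W_\emptyset=\mathcal O\times\Theta$. For $\vec\ell$ of length $j$ and $\ell\in\mathcal A_{j+1}$, set
$$W_{\vec\ell,\ell}=\{w\in W_{\vec\ell}:\operatorname{dist}(w,Y_\ell)=c_{\vec\ell,\ell}\}.$$
Here $c_{\vec\ell,\ell}\in(\eta_j,2\eta_j)$ is chosen so that (6.5) holds; all but finitely many values qualify.

Discard the exceptional set of Lemma 6.1. For each $\vec\ell$ of length $j\le b$, discard also the set given by Lemma 3.2 for $W_{\vec\ell}$ and $\Gamma_j$. Since $\chi/2\ge nD+3$, the total measure discarded is at most
$$\frac1\lambda+\sum_{j=0}^b(3\rho_{2j})^{nj}\,\frac{\lambda\rho}{\rho_{2j}^{\chi/2}}\le\frac C\lambda .$$

**Lemma 6.2.** *Suppose that $\xi\in\mathcal G_\nu$ has not been discarded, that $\theta\in\Theta$, and that $(\xi,\theta)\in Y_{\ell_1}\cap\dots\cap Y_{\ell_j}$, where $\ell_i\in\mathcal A_i$ and $j\le b+1$. Then $(\xi,\theta)$ is within distance $\eta_j$ of $W_{\ell_1,\dots,\ell_j}$.*

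*Proof.* The case $j=0$ is trivial. Suppose that $(\xi_0,\theta_0)\in W_{\vec\ell}$ is within $\eta_j$ of $(\xi,\theta)$, and that $(\xi,\theta)\in Y_\ell$ with $\ell\in\mathcal A_{j+1}$. Let $\xi_1$ be given by Lemma 6.1 with $t=2\lambda^2\eta_j$.

Both $\xi_0$ and $\xi_1$ are within $t\le1/\Gamma_j$ of $\xi$. Lift the segment $[\xi_0,\xi_1]$ to a path in $W_{\vec\ell}$ starting at $(\xi_0,\theta_0)$. This path stays within $3\Gamma_jt\le\eta_{j+1}$ of $(\xi,\theta)$.

At the start of the path, the distance to $Y_\ell$ is at most $\eta_j$. Since $4\Gamma_j\le4|\ell|^{1/2}\le|\ell|\lambda^{-2}$, the cube of radius $2\eta_j=t\lambda^{-2}$ about its endpoint lies in the set (6.1). So at the end of the path, the distance to $Y_\ell$ is at least $2\eta_j$. By continuity, the path meets $W_{\vec\ell,\ell}$. ∎

Suppose that (6.4) holds for a $\xi$ that has not been discarded. By Lemma 6.2, $\xi$ is within $\eta_{b+1}$ of the projection to $\mathcal O$ of some $W_{\ell_1,\dots,\ell_{b+1}}$. By (6.5), this projection has measure zero. Summing Corollary 3.1(i) over all tuples, we find that these $\xi$ form a set of measure at most
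$$(3N_{\nu+2})^{n(b+1)}\,\lambda\,\eta_{b+1}\le1/\lambda .$$
This proves (b) and (c), and completes the proof of Proposition 5.1. ∎

## 7. Applications

### 7.1. Proof of Theorem 1.1

Take $D=1+d$ and $P(\omega,k)=\omega^2-k\cdot k-1$, so that (4.1) is (1.2). A non-degenerate quadratic form in at least two variables, minus $1$, is irreducible. This gives (A1). The Hessian is constant and invertible, which gives (A2) and (A3).

For $q_i=(\sqrt{1+k_i\cdot k_i},\,k_i)$ we have $\partial_1P(q_i)>0$ and $P_2(q_i)=1$. The normals at $q_i$ and $q_j$ are parallel only if $k_i=k_j$. Thus $\mathcal K$ parametrizes a compact set of admissible tuples, on which surface measure is comparable to Lebesgue measure in $(k_1,\dots,k_n)$. Theorem 4.1 gives the result, with $\omega_i=\sqrt{1+k_i\cdot k_i}+\mu_i$ and $u_\ell=\varepsilon U_\ell$. ∎

### 7.2. Other equations

**Remark 7.1 (Beam equation).** The symbol of $u_{tt}+\Delta^2u+u+f(u)=0$ is $P=\omega^2-(k\cdot k)^2-1$. It is irreducible because $1+(k\cdot k)^2$ is not a square. Its gradient has size $|\omega|+|k|^3$ and its higher derivatives are $O(1+|k|^2)$, so (A2) holds. The Hessian of its principal part has rank $d=D-1$ for $k\ne0$. Theorem 4.1 therefore gives wave trains with any number of phases in every dimension.

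**Remark 7.2 (Helmholtz and Euler equations).** For $P=\zeta\cdot\zeta-1$, we obtain quasi-periodic solutions of $\Delta u+u+f(u)=0$ on $\mathbb R^D$ that bifurcate from any number of plane waves with generic directions. When $D=2$, the vorticity of the field $\nabla^\perp u$ is a function of $u$. This field is thus a steady, spatially quasi-periodic solution of the incompressible Euler equations.

**Remark 7.3 (Generic symbols).** Hypothesis (A2) holds whenever $\nabla P_m$ vanishes only at the origin. Consequently (A1)–(A3) hold on a Zariski open set of even polynomials of degree $m$. This set is not empty, since it contains $\sum_j\zeta_j^m-1$. The massless wave equation is not covered, because its symbol vanishes at $0$.

## 8. Appendix

**Proof of Lemma 2.2.** We use the following form of Cartan's theorem [Le, Lecture 11]. If $\phi$ is holomorphic for $|z|\le6$, with $|\phi(0)|=1$ and $|\phi|\le\Phi$, then for $h\ge1$ we have $|\phi(t)|\ge\Phi^{-Ch}$ on $[0,1]$, outside a set of measure $e^{-h}$.

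Let $T$ have the eigenvectors of $A(0)$, with each eigenvalue $x$ replaced by $\max(|x|,\gamma)$. Put $X(z)=T^{-1}A(z)$. Then $\|X(z)\|\le1+1/M$, so $|\det X(z)|\le e$. Moreover $|\det X(0)|\ge K^{-M_1}$.

Cartan's theorem for $\det X/\det X(0)$ gives $|\det X(t)|\ge K^{-CM_1h}$ outside a set of measure $e^{-h}$. At such $t$,
$$\|A(t)^{-1}\|\le\gamma^{-1}\|X(t)^{-1}\|\le\gamma^{-1}\frac{\|X(t)\|^{M-1}}{|\det X(t)|}\le e\,\gamma^{-1}K^{CM_1h}.$$
Enlarging $C$ absorbs the factor $e$. ∎

**Proof of Lemma 3.1.** Let $\mathcal M_ih(x)$ be the supremum of $h$ over the segment of radius $t$ about $x$ in the $i$-th coordinate direction. On a line in this direction, each set $\{h>c\}$ has at most $B^C$ components, and $\{\mathcal M_ih>c\}$ is its $t$-neighbourhood. Integrating over $c\in[-\rho,\rho]$ and over the lines that meet the support of $h$ gives
$$\int(\mathcal M_ih-h)\le B^C\rho t .$$
The function $\mathcal M_ih$ has complexity at most $B^C$, is bounded by $\rho$, and is supported in a cube of side $3$. Repeating the argument in each of the other coordinate directions gives
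$$\int\Big(\sup_{|x'-x|\le t}h(x')-h(x)\Big)dx\le B^C\rho t .$$
Adding the same bound for $-h$ proves the lemma. ∎
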